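\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}}{\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
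\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title{Open Self-Similar Subgroups of pfIMGs Have Index at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the geometric profinite iterated monodromy group (pfIMG) of any tamely ramified rational map has a smallest open self-similar subgroup, which is normal of index $1$, $2$, $3$, $4$ or $6$. All seven groups of these orders occur as the quotient. This settles which groups appear in a partial classification of Adams, where the index was not bounded. It also extends her theorem on self-similar properties to the maps that it excluded. For instance, a virtually prosolvable geometric pfIMG is always prosolvable.

As an application, we determine the rational maps whose geometric pfIMG is pronilpotent, is virtually pronilpotent, or has an open Frattini subgroup.
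\end{abstract}

\section{Introduction}

Let $f$ be a tamely ramified rational map of degree at least two over an algebraically closed field $k$, and let $t$ be transcendental over $k$. The iterated preimages of $t$ form a tree and generate a Galois extension of $k(t)$. Its group $G$ is the geometric profinite iterated monodromy group of $f$. Since the tree above any vertex is a copy of the whole tree, $G$ is self-similar.

Adams~\cite{Ada} showed that open self-similar subgroups of $G$ come from special semiconjugacies, which she calls induced dynamical pullbacks. She deduced that properties such as prosolvability pass from an open subgroup to all of $G$, provided that $f$ has no such pullback. For polynomials she found all the exceptions. For rational maps, her classification allows the Galois group of the pullback to be any finite subgroup of $\PGL_2(k)$, and so it places no bound on the index. We determine exactly which groups occur.

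\subsection{Summary of Results}

Our main result is the following.

\begin{restated}{Theorem~\ref{thm:main}}
The group $G$ has a smallest open self-similar subgroup $G^\circ$. It is normal, and $G/G^\circ$ is one of
\[1,\quad C_2,\quad C_3,\quad C_4,\quad C_2\times C_2,\quad C_6,\quad S_3.\]
Each of these groups occurs for some $f$ over $\CC$.
\end{restated}

This gives a form of \cite[Theorem 30, Corollary 31]{Ada} in which no map is excluded.

\begin{restated}{Corollary~\ref{cor:main}}
If $\mathcal P$ is a self-similar property and $G$ has an open $\mathcal P$-subgroup, then it has one of index at most $6$. If $G$ is virtually prosolvable, then it is prosolvable.
\end{restated}

Theorem~\ref{thm:main} follows from a statement about a single rational function, Theorem~\ref{thm:finite}. A finite subgroup of $\PGL_2(\CC)$ that is missing from our list contains one of
\[C_\ell\ (\ell\geq5\text{ prime}),\ C_9,\ C_{12},\ D_6\qquad\text{or}\qquad C_8,\ D_4,\ A_4 .\]
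In Section~\ref{sec:semi} we rule out the first family by showing that a necessary composition factor never appears. For the second family the composition factors do appear. There we classify the possible building blocks of the map, and show in Section~\ref{sec:induced} that no composition of them produces the required quotient. The proof depends on the classification of finite simple groups, chiefly through~\cite{BG,LS}.

Section~\ref{sec:app} treats pronilpotence and the Frattini subgroup. We list the maps with $G$ virtually pronilpotent in Theorem~\ref{thm:nilp}, and prove in Theorem~\ref{thm:frattini} that the Frattini subgroup is open exactly for the post-critically finite maps on that list. One of them is $1/(z(4z-3)^2)$, which is neither Chebyshev nor Latt\`es and whose group is not pronilpotent.

\subsection{Context}

The closest earlier work is~\cite{Ada}. Both the passage from subgroups to pullbacks and the use of self-similarity to enlarge an open subgroup are hers. Fari\~na-Asategui and Radi~\cite{FR} later proved a mixing property for polynomials other than the Chebyshev maps. Radi~\cite{Rad} extended it to a finite-index subgroup for rational maps satisfying a martingale hypothesis, and related its failure to induced pullbacks. His quotients are finite von Dyck groups, again an infinite family. The interest of open Frattini subgroups comes from the specialization theorems of~\cite{BGJT}.

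The existence of a pullback does not by itself bound its degree. For example, $zR(z)^n$ has a pullback along $z^n$ for every rational function $R$, and there are maps with icosahedral symmetry~\cite{DM}. Such quotients are the generalized Latt\`es maps of Pakovich~\cite{Pak}. Our bound comes from the requirement that the pullback be induced, meaning that its function field lies inside the preimage field.

Playing the Riemann--Hurwitz formula against fixed point ratios is the method of Guralnick and Thompson~\cite{GT}. Our treatment of actions on subsets and of product actions uses ideas from~\cite{GS,NZ}. The classification in~\cite{NZ} concerns indecomposable maps of large degree, whereas we need all degrees and arbitrary compositions.

\subsection{Notation}

\begin{enumerate}[(1)]
\item $k$ is algebraically closed. This loses nothing, since geometric monodromy is unchanged by extension of constants. All maps of curves are separable and tamely ramified.
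\item For a rational function $h$, the splitting field of $h(z)=t$ over $k(t)$ is $\Omega_h$, and $\Mon(h)$ is its Galois group acting on the roots.
\item $f$ has degree at least two, $\Omega=\bigcup_n\Omega_{f^n}$, and $G=\Gal(\Omega/k(t))$.
\item $C_n$ is cyclic of order $n$ and $D_n$ is dihedral of order $2n$. The stabilizer of $x$ in $H$ is $H_x$.
\item A permutation $\sigma$ of $d$ points has $\fix\sigma$ fixed points and $\cyc\sigma$ cycles. Its fixed point ratio is $\fpr\sigma=\fix\sigma/d$, and its index is $\ind\sigma=d-\cyc\sigma$.
\end{enumerate}

\section{Preliminaries}

\subsection{Self-Similar Subgroups}

For each iterated preimage $v$ of $t$, choose a $k$-isomorphism $\lambda_v:\Omega\to k(f^{-\infty}(v))$ with $\lambda_v(t)=v$. Then $\pi_v(\sigma)=\lambda_v^{-1}\sigma\lambda_v$ defines a surjection $\pi_v:G_v\to G$. As in~\cite{Ada}, a subgroup $H$ is \emph{self-similar} if $\pi_v(H_v)\subseteq H$ for all $v$. A property of closed subgroups is \emph{self-similar} if it passes from $H$ to the smallest closed self-similar subgroup containing $H$.

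\begin{lemma}[{\cite[Theorem 8, Corollary 10]{Ada}}]\label{lem:pullback}
Let $H\leq G$ be open and self-similar, let $N$ be its normal core, and let $L=\Omega^N$. Then $N$ is self-similar. For each $n$ there is a root $x_n$ of $f^n(z)=t$ such that $L$ and $k(x_n)$ are linearly disjoint over $k(t)$ and $t\mapsto x_n$ extends to an isomorphism $L\to L(x_n)$.

Thus $f$ lifts to a self-map $g$ of the curve $Y$ of $L$. The genus of $Y$ is at most one, and $N$ is the pfIMG of $g$.
\end{lemma}
\begin{proof}
The group $\pi_v(N_v)$ is normal in $G$ and lies in $H$, so it lies in $N$. For $x$ on level one,
\[[G:N]\leq[G:\pi_x(N_x)]\leq[G_x:N_x]\leq[G:N].\]
Hence $G=NG_x$ and $N_x=\pi_x^{-1}(N)$. These say that $L$ and $k(x)$ are linearly disjoint and that $\lambda_x(L)=L(x)$. Now put $x_n=\lambda_x^n(t)$. The map $g^n$ corresponds to $L(x_n)/L$, and the genus bound is Riemann--Hurwitz for $g$.
\end{proof}

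Conversely, let $L\subseteq\Omega$ be finite and Galois over $k(t)$, and suppose that $t\mapsto x$ extends to an isomorphism $L\to L(x)$ for $x$ on level one. Then $\lambda_v(L)=L(v)$ for all $v$, so $\Gal(\Omega/L)$ is self-similar.

\subsection{Branch Cycles}

The group of a finite tame Galois extension of $k(t)$ is generated by \emph{branch cycles}. These are generators of inertia groups, one over each branch point, with product $1$ \cite[XIII.2.12]{SGA}. A transitive set $X$ for the group corresponds to a subcover, which has genus zero exactly when
\begin{equation}\label{eq:RH}
\sum_\sigma\ind\sigma=2|X|-2,
\end{equation}
the sum being over the branch cycles. By the Riemann existence theorem, the same group and branch cycles occur over $\CC$.

Let $\sigma$ have degree $d$ and order $o$, and suppose that its nontrivial powers have $\fpr\leq\phi$. Then
\begin{equation}\label{eq:ind}
\fix\sigma\geq d-2\ind\sigma,\qquad \ind\sigma\geq d(1-1/o)(1-\phi).
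\end{equation}
The second bound holds because $\cyc\sigma$ is the average of $\fix$ over $\langle\sigma\rangle$. The ratio $\ind\sigma/d$ does not increase on passing to a system of blocks. We also recall that a group generated by four involutions with product $1$ is solvable, being a quotient of $\ZZ^2\rtimes C_2$.

\begin{lemma}\label{lem:product}
Let $X=X_1\times X_2$ be transitive of genus zero, and use subscripts for the actions on the factors. Let $\mathcal B$ be the collection of branch cycles that are nontrivial on $X_2$. Then
\begin{equation}\label{eq:product}
\sum_{\sigma\in\mathcal B}\fix_1\sigma\cdot\ind_2\sigma\leq 2|X_2|-2 .
\end{equation}
\begin{enumerate}[(a)]
\item If $|\mathcal B|\geq4$ and the action on $X_1$ is not solvable, then some branch cycle has $\ind_1\sigma\geq|X_1|/2$.
\item If $|X_1|=|X_2|$, then at most three members of $\mathcal B$ have $\fpr_1\sigma>1/2$.
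\end{enumerate}
\end{lemma}
\begin{proof}
The projection $X\to X_1$ gives a map of rational curves of degree $|X_2|$. Each fixed point of $\sigma$ on $X_1$ contributes $\ind_2\sigma$ to its ramification. This proves~\eqref{eq:product} and (b).

If (a) fails, then $\fix_1\sigma\geq|X_1|-2\ind_1\sigma\geq1$ for all $\sigma$. Comparing~\eqref{eq:product} with~\eqref{eq:RH} for $X_2$ forces equality for $\sigma\in\mathcal B$. These elements therefore act on $X_1$ as involutions of index $(|X_1|-1)/2$. Four of them exhaust~\eqref{eq:RH} for $X_1$, so that action is solvable.
\end{proof}

\subsection{Fixed Point Ratios}

A primitive group $M$ of degree $d$ has \emph{product type} if $T^r\leq M\leq\Lambda\wr S_r$ acts on $\Delta^r$, where $r\geq2$ and $\Lambda$ is almost simple and primitive on $\Delta$ with socle $T$. Put $m=|\Delta|\geq5$. We call $\Lambda^r$ the \emph{base}. The image of $M$ in $S_r$ is transitive and is called the \emph{top group}. An element outside the base has $\fpr\leq1/m$, and if it has prime order then its number of fixed points is a multiple of $m$. Every nontrivial element has index at least $d/m$.

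We use the following parts of the theorem of Burness and Guralnick. Groups are listed up to permutation isomorphism, and we regard $\PSU_4(q)$ as $\mathrm P\Omega_6^-(q)$.

\begin{theorem}[{\cite[Theorems 1 and 4, Corollary 3, Tables 1, 2 and 6]{BG}}]\label{thm:BG}
Let $M$ be primitive, and let $\sigma\in M$ have prime order $p$ with $\fpr\sigma>1/(p+1)$. Then $M$ is affine, almost simple, or of product type. Suppose that $M$ is almost simple and is not $A_m$ or $S_m$ acting on the subsets of a fixed size.
\begin{enumerate}[(i)]
\item If $\fpr\sigma>1/3$, then one of the following holds.
\begin{itemize}
\item $M=S_m$ acts on partitions into two halves and $\sigma$ is a transposition, or $M=M_{22}{:}2$ has degree $22$.
\item The socle is $\PSL_n(q)$ with $n\geq3$, or is orthogonal of dimension $n\geq6$ over $\FF_q$, or is $\Sp_n(2)$ with $n\geq6$. Here $q\leq3$. The action is on an orbit of points of the projective space or, for $\Sp_n(2)$, possibly on quadratic forms, of even degree. The element $\sigma$ is a transvection over $\FF_2$ or a reflection over $\FF_3$, apart from elements of order $3$ in $\Sp_6(2)$ that fix $10$ of $28$ points.
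\end{itemize}
\item If $\fpr\sigma>1/2$, then $M$ is $\Sp_n(2)$ or $\mathrm O_n^\pm(2)$ and $\fpr\sigma\leq4/7$. The degree is even unless $M=\mathrm O_n^-(2)$ acts on singular points.
\item If $p=3$ and the degree is odd, then the socle is $\PSL_n(3)$ or $\PSL_n(4)$ on points ($n\geq3$), or $\PSU_n(2)$ on isotropic points ($n\geq5$), or $\Omega_n^-(2)$ on singular points ($n\geq6$), or else $M=\PGaL_2(8)$ and $\sigma$ is outside the socle.
\item The socle is not $\PSU_n(4)$ with $n\geq5$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:exceptional}
Let $M$ be almost simple and primitive of degree $d$, and not $A_m$ or $S_m$ on subsets. Below, all elements are nontrivial, and a square means a square in $M$.
\begin{enumerate}[(a)]
\item If some element has $\fpr>1/3$, then $M$ modulo its socle is a $2$-group.
\item All elements have $\fpr\leq4/7$. If one has $\fpr>1/2$, then no square has $\fpr>3/7$.
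\item If $d$ is odd and some square has $\fpr>1/3$, then the socle is $\PSL_n(2)$, or is $\PSL_n(3)$ or $\Omega_n(3)$ with $n$ odd, acting as in (i). All elements then have $\fpr<1/2$.
\item Suppose that some involution has exactly one fixed point. Then no element has $\fpr>1/2$ and no square has $\fpr>1/3$. An element of order $3$ can have $\fpr>1/4$ only if $M=\PGaL_2(8)$ and it lies outside the socle.
\end{enumerate}
\end{lemma}
\begin{proof}
The only outer automorphisms of odd prime order of the socles in (i) are trialities, which do not preserve the class of point stabilizers. This gives (a).

A transposition is not a square. Neither is a transvection in $\Sp_n(2)$, since a square root would have exactly one Jordan block of size $3$. A reflection in $\PGL_n(3)$ with $n$ even is not a square, by determinants. Now (b) and (c) follow from (i) and (ii).

In (d) the degree is odd. By (ii), (iii) and (c), it suffices to show that no involution has exactly one fixed point in the following actions.

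Take first $\PGaL_n(q)$ on points, with $n\geq3$ and $q\leq4$. For $q=3$, an involution with a fixed point is diagonalizable. For $q$ even, it lifts to a linear or semilinear involution, whose fixed vectors form an $\FF_2$-subspace of at least half the dimension. In both cases it fixes more than one point.

Next, a quadratic form on $\FF_2^j$ has at least $2^{j-2}$ zeros. Applied to the subspace of fixed vectors, this gives at least three fixed points for $\PSU_n(2)$ with $n\geq5$ and for $\Omega_n^-(2)$ with $n\geq8$. The group $\mathrm O_6^-(2)$ is the group of the $27$ lines, and its involutions fix $15$, $7$ or $3$ of them.

Finally, for socle $\Omega_n(3)$ with $n\geq7$ odd, an involution has a nondegenerate eigenspace of dimension at least $4$. This contains several points of each type.
\end{proof}

\section{Semiconjugacy and Monodromy}\label{sec:semi}

\subsection{Galois Pullbacks of Genus Zero}

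\begin{definition}
Let $L/k(t)$ be Galois with finite group $\Gamma$. A rational function $h$ is a \emph{$\Gamma$-map} relative to $L$ if, for a root $x$ of $h(z)=t$, the fields $L$ and $k(x)$ are linearly disjoint over $k(t)$ and $L(x)$ has genus zero. The extension $L(x)/L$ is then given by a $\Gamma$-equivariant map $g$ of rational curves, the \emph{lift} of $h$.
\end{definition}

If $h=h_1\circ h_2$ is a $\Gamma$-map, then so are $h_1$ and $h_2$, the latter relative to the pullback of $L$ along $h_1$. We write $X$ for the set of roots, and put $d=|X|$, $M=\Mon(h)$ and $M_0=\Mon(g)$. Then $M_0$ is a transitive normal subgroup of $M$, and $M/M_0$ is a quotient of $\Gamma$.

For the rest of this section $k=\CC$, $d>1$, and $\Gamma$ is $C_n$ with $n\geq5$, or $D_n$ with $n\in\{4,6\}$, or $A_4$. We name the branch cycles of $h$, possibly trivial, at the branch points of $L$. For $C_n$ they are $a,b$. For $D_n$ and $A_4$ they are $a,b,c$, at points where $L$ has ramification indices $(2,2,n)$ and $(2,3,3)$ respectively.

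Suppose that $h$ has branch cycle $\sigma$ at a point where $L$ has ramification index $e\geq1$. The fiber of $L$ there is a $\Gamma$-orbit of $|\Gamma|/e$ points. At each of them the inertia group of $g$ is conjugate in $M$ to $\langle\sigma^e\rangle$. For $C_n$ and $D_n$, call the two points fixed by $C_n$ \emph{polar}. All other branch points of $g$, and their branch cycles, are \emph{ordinary}. Ordinary branch points come in orbits of size at least $n$, or at least $4$ for $A_4$. By~\eqref{eq:RH} and~\eqref{eq:ind}, a branch cycle in an orbit of size $s$ has index less than $2d/s$ and has $\fpr>1-4/s$.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}[(a)]
\item For $C_n$, the elements $a$ and $b$ together have exactly two cycles whose length is not divisible by $n$. Both lengths are prime to $n$.
\item For $D_n$ and $A_4$, the element $a$ has exactly one cycle of odd length, so $d$ is odd. For $D_n$ the same holds for $b$, and $c$ has exactly one cycle whose length is not divisible by $n$. That length is prime to $n$.
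\item If $g$ has no ordinary branch point, then $\Gamma\neq A_4$, the degree $d$ is prime to $n$, and $M$ has a regular cyclic subgroup of index at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cycle of length $u$ over a point of index $e$ is a place of $\CC(x)$ with index $e/\gcd(e,u)$ in $L(x)$. Since $L(x)$ is rational, $C_n$ has two fixed points on its curve and acts freely elsewhere. This is (a). Each of $D_4$, $D_6$ and $A_4$ has three nonfree orbits, whose stabilizers are maximal cyclic subgroups. Each conjugacy class of maximal cyclic subgroups of even order belongs to exactly one orbit. This gives (b).

In (c), the lift is a power map. Hence $a^n$ in the cyclic case, or $c^n$ in the dihedral case, is a $d$-cycle, and so $d$ is prime to $n$. In the first case $M=\langle a\rangle$. In the second $M=\langle a,b\rangle$ with $a^2=b^2=1$.
\end{proof}

\subsection{Composition Factors of Odd Order}

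\begin{proposition}\label{prop:odd}
Let $\Gamma=C_\ell$ with $\ell\geq5$ prime, or let $\Gamma\in\{C_9,C_{12},D_6\}$ and $\ell=3$. Then $C_\ell$ is not a composition factor of the monodromy group of a $\Gamma$-map.
\end{proposition}
\begin{proof}
The kernel of $\Mon(h_1\circ h_2)\to\Mon(h_1)$ is a subdirect product of normal subgroups of $\Mon(h_2)$. So we may suppose that $M$ is primitive and has $C_\ell$ as a composition factor. By Lemma~\ref{lem:local}(c), there is an ordinary branch point.

\medskip\noindent\emph{Case 1: $M=\FF_p^r\rtimes H$ is affine.}
Nontrivial elements have $\fpr\leq1/p$. Their index is thus at least $d/4$, and at least $d/3$ if $p$ is odd. So $g$ has at most seven branch points, and at most five if $d$ is odd. It follows that $\Gamma$ is $C_5$ or $C_7$, and that $h$ has just one branch cycle $\sigma$ besides $a$ and $b$. We have
\[\ind a^\ell+\ind b^\ell=2d-2-\ell\ind\sigma .\]
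An element of order at least $3$ has index at least $4d/9$ if $p$ is odd. If $p=2$ its index is at least $d/2$, because only involutions can fix half of the points. Thus $\sigma$ is an involution with $\fpr>1/5$, and its index is $d/3$, $3d/8$ or $d/4$.

Unless $\ell=5$ and $\ind\sigma=d/4$, the right side above is less than the index of any nontrivial element, so it is zero. Index $d/3$ then gives $d=6$, which is absurd. Index $3d/8$ gives $\ell=5$, $d=16$ and $a^5=b^5=1$. Index $d/4$ with $\ell=7$ gives $d=8$.

In the remaining case the right side is $3d/4-2$, so we may assume that $b^5$ is trivial or has index $d/4$. If it has index $d/4$, then $a^5$ has order at most two and has four fixed points, so $d\leq16$. If it is trivial, then $M_0$ is generated by five elements, each fixing an affine hyperplane. Their linear parts have no common nonzero fixed vector, as $H$ is irreducible, so $r\leq5$. If $r=5$ the hyperplanes meet, contradicting transitivity. So again $d\leq16$.

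Therefore $(r,\ell)$ is $(3,7)$ or $(4,5)$. A subgroup of $\mathrm{GL}_3(2)$, respectively of $\mathrm{GL}_4(2)\cong A_8$, with composition factor $C_\ell$ has a normal Sylow $\ell$-subgroup. So $H\leq\Gamma\mathrm L_1(2^r)$. This group has no transvections, which leaves only the case $\ind\sigma=3d/8$. There $H$ is generated by elements of order $5$, so $H=C_5$. But $\sigma$ is an involution with a fixed point, a contradiction.

\medskip\noindent\emph{Case 2: $M$ is not affine, and some nontrivial element has $\fpr>1/3$.}
By Theorem~\ref{thm:BG} and Lemma~\ref{lem:exceptional}(a), $M$ has product type, $\Lambda/T$ is a $2$-group, and $\ell$ divides the order of the top group. Ordinary branch cycles have $\fpr>1/5$, so they lie in the base. The top group is therefore cyclic or dihedral. The image $z$ of $a$, or of $c$ when $\Gamma=D_6$, generates a normal cyclic subgroup of index at most two, which is semiregular on the coordinates.

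The image of $M_0$ lies in $\langle z^n\rangle$, and $\ell$ divides $n$. So $M_0$ has $j\geq\ell$ orbits on the coordinates, all of one size. Thus $X$ is a product of $j$ sets for $M_0$ of a common size $u\geq5$. Take an ordinary branch cycle $\sigma$ and a factor $X_2$ on which it is nontrivial. Then~\eqref{eq:product} gives $u^{j-1}\fpr\sigma\leq2u-2$. However, $\fpr\sigma>1/3$ if $\ell=3$, and $j\geq5$ otherwise. So the left side exceeds $u^2/3>2u-2$.

\medskip\noindent\emph{Case 3: $M$ is not affine, and all nontrivial elements have $\fpr\leq1/3$.}
Now $g$ has at most five branch points. So $\Gamma=C_5$, $M=\langle a,b\rangle$ with $a^5=b^5=1$, and the third branch cycle $\sigma$ has index $2(d-1)/5$. By~\eqref{eq:ind}, $\sigma$ is an involution with $\fpr\sigma>1/5$. Since $d\equiv1\pmod 5$, Lemma~\ref{lem:local}(a) shows that $a$ and $b$ each have exactly one fixed point. This excludes product type, as both would lie in the base.

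Suppose that $M$ is not almost simple. Let $K=T_1\times\dots\times T_r$ be its socle and let $x$ be the fixed point of $a$. By the O'Nan--Scott theorem, $K_x$ is trivial or is a product of full diagonal subgroups, whose supports partition the factors into parts of size at least two. Also $C_K(a)\leq K_x$. An automorphism of prime order of a nonabelian simple group fixes a nontrivial element~\cite{Tho}, so $a$ normalizes no $T_i$. Each orbit of five factors then supports a diagonal subgroup of $C_K(a)$, and so is one of the parts. Hence a product of one or two factors is semiregular. Choose $U=T_iT_i^\sigma$ not centralized by $\sigma$. Counting in each $U$-orbit gives $\fpr\sigma\leq|C_U(\sigma)|/|U|\leq1/5$, a contradiction.

So $M$ is almost simple with socle $T$, and $5$ divides $|\Out T|$. Thus $T$ is of Lie type over $\FF_q$, where either $q\geq9$, or $T=\PSU_n(4)$ with $5\mid n$. If $q\geq9$ and $T\neq\PSL_2(q)$, then \cite[Theorem 1]{LS} gives $\fpr\sigma\leq4/(3q)<1/5$. In the two remaining cases $\Out T$ has a normal Sylow $5$-subgroup, so $M/T$ is a $5$-group and $\sigma\in T=M_0$.

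If $T=\PSL_2(q)$, then $q\geq32$. The class of $\sigma$ has at least $q(q-1)/2$ elements. By Dickson's list, a proper subgroup contains at most $q+1$ involutions. So $\fpr\sigma<1/5$.

If $T=\PSU_n(4)$, then $\sigma$ is not a transvection, because four conjugates of it generate $T$ and $n\geq5$. It therefore has at least two Jordan blocks of size $2$. Unipotent classes of $\mathrm{GU}_n(4)$ are determined by Jordan form. So on some nondegenerate $4$-space, $\sigma$ acts as an involution of a subgroup $\mathrm{SL}_2(16)\leq\mathrm{SU}_4(4)$, and it inverts an element $y$ of order $17$. Then $\sigma$ fixes at most one point in each nontrivial orbit of $y$, and $\fpr y\leq1/18$ by Theorem~\ref{thm:BG}(iv). Hence $\fpr\sigma\leq1/17+1/18<1/5$, the final contradiction.
\end{proof}

\subsection{The Groups $C_8$, $D_4$ and $A_4$}

Now let $\Gamma\in\{C_8,D_4,A_4\}$. We say that we are in the \emph{four-point case} if $g$ has exactly four branch points. Then $\Gamma\neq C_8$, and after relabeling we have $M=\langle a,c\rangle$, where $a$ is an involution with exactly one fixed point. For $D_4$ we have $c^4=1$, and $c^2$ also has exactly one fixed point. For $A_4$ we have $c^3=1$. The branch cycles of $g$ come from $b^2$ or $b^3$ respectively, and have index $(d-1)/2$.

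\begin{lemma}\label{lem:three}
If $M$ is not solvable, then one of the following holds, and the first holds if $\Gamma=C_8$.
\begin{enumerate}[(a)]
\item Some nontrivial element has $\fpr>1/2$.
\item Some nontrivial square has $\fpr>1/3$.
\item We are in the four-point case, and some power of a branch cycle of $g$ has order $3$ and $\fpr>1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is an ordinary branch point, so $g$ has four, six, or at least eight branch points. Eight give (a). If there are six, then all the branch cycles are squares, which gives (b).

If there are four, then a branch cycle $\sigma$ is not an involution, since $M_0$ is not solvable. Let $n_j$ count its $j$-cycles. From $\ind\sigma=(d-1)/2$ we get $n_1=1+\sum_{j\geq3}(j-2)n_j$, while $\sigma^2$ moves $\sum_{j\geq3}jn_j$ points. So $\fpr\sigma^2>1/4$, which gives (c) if $n_3>0$. If $n_3=0$, then $\fpr\sigma^2>1/3$.
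\end{proof}

\begin{proposition}\label{prop:blocks}
Let $h$ be a $\Gamma$-map with $\Gamma\in\{C_8,D_4,A_4\}$. Suppose that $M$ has a transitive normal subgroup $K$ that is a direct power of a simple group. Then one of the following holds.
\begin{enumerate}[(A)]
\item $K$ is abelian of odd order, and $M/K$ is abelian of exponent dividing $12$.
\item $K=A_d$, with $d\geq5$ and $d\neq6$.
\item $\Gamma=A_4$, and $M=K=\PSL_3(q)$ acts on the projective plane, with $q\in\{2,3\}$. The lift has six branch cycles, all involutions.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: $K$ is abelian.}
Then $M$ is a group of affine maps. If there is no ordinary branch point, Lemma~\ref{lem:local}(c) gives (A). Otherwise, recall from Case 1 above that $g$ has at most seven branch points, and at most five if $d$ is odd. So we are in the four-point case. The involution $a$ has linear part $-1$, and $M/K$ is generated by $-1$ and the image of $c$. This gives (A).

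From now on $M$ is not solvable. In Steps 2--4 we assume that it is primitive. By Lemma~\ref{lem:three} and Theorem~\ref{thm:BG}, it is then of product type or almost simple.

\medskip\noindent\emph{Step 2: product type does not occur.}
First let $\Gamma$ be $D_4$ or $A_4$. Suppose that an ordinary branch cycle has $\fpr\leq1/m$. Its index is at least $(1-1/m)d/2\geq2d/5$, so its orbit has four points. The remaining branch cycles have total index less than $2d/m$. They come in orbits of size at least two, so there are none, and we are in the four-point case.

Outside the four-point case, then, all ordinary branch cycles lie in the base. For $D_4$ this is impossible. Indeed, one of $a,b$, say $a$, would have to interchange two coordinates, acting on $\Delta^2$ as $(y,y')\mapsto(y',\alpha y)$ in suitable labels. Since $d$ is odd, each fixed point of $\alpha$ yields an odd cycle of $a$ on $X$. So $\fix\alpha\leq1$ and $\fpr a^2\leq1/m^2$, which we have just excluded.

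In the four-point case, $a$ lies in the base, and so does $c^2$ for $D_4$. Hence $b^2$, respectively $b^3$, lies in the base. So in all remaining cases $M_0$ lies in the base and all its branch cycles have index less than $d/2$. The same relative bound holds on each factor of $X=\Delta\times\Delta^{r-1}$, and so each factor has at least four branch points. This contradicts Lemma~\ref{lem:product}(a).

Now let $\Gamma=C_8$. There are at least eight ordinary branch cycles. They have $\fpr>1/2$ and lie in the base, so the top group is cyclic of order $r$, generated by $a$. If $r$ is even, then $X=X_1\times X_2$ as a set for $M_0$, with $|X_1|=|X_2|$. Four ordinary branch cycles are nontrivial on the same factor, contrary to Lemma~\ref{lem:product}(b).

If $r$ is odd, the polar branch cycles $\sigma_0,\sigma_\infty$ permute the coordinates cyclically. Let $\sigma_0^r$ and $\sigma_\infty^r$ act on the first coordinate as $\alpha$ and $\beta$. Let $s\geq8$ be the sum of the indices on $\Delta$ of all coordinates of all ordinary branch cycles. The set $\Delta\times\{1,\dots,r\}$ defines a degree $m$ cover of the rational curve defined by $\{1,\dots,r\}$. Riemann--Hurwitz for this cover gives $\cyc\alpha+\cyc\beta\leq s+2$.

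A power of $\sigma_0$ outside the base fixes at most $m^{r/3}\leq m^{r-1}/5$ points. Averaging $\fix$ over $\langle\sigma_0\rangle$ gives
\[\cyc\sigma_0\leq\frac{\cyc\sigma_0^r}{r}+\frac{m^{r-1}}5\leq m^{r-1}\Bigl(\frac{\cyc\alpha}3+\frac15\Bigr),\]
and likewise for $\sigma_\infty$. Counting only points with exactly one moved coordinate shows that the ordinary branch cycles have total index at least $sm^{r-1}/2$. By~\eqref{eq:RH}, this total is $\cyc\sigma_0+\cyc\sigma_\infty-2$. So $s/2<(s+2)/3+2/5$, which contradicts $s\geq8$.

\medskip\noindent\emph{Step 3: $A_m$ or $S_m$ on $j$-subsets.}
Suppose that $2\leq j<m/2$. The permutation characters on points and on pairs are contained in the character on $j$-subsets. Twice the genus of a subcover is the inner product of its permutation character with the first cohomology of the Galois closure. Hence the actions on points and on pairs also define $\Gamma$-maps.

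For $D_4$ and $A_4$, both $m$ and $\binom m2$ are odd, so $m\geq7$. The element $a$ fixes at most one point and at most one pair. So $a^2$ fixes at most three points, and has index at least $(m-3)/2$ on points. For $D_4$ the same holds for $b^2$, and~\eqref{eq:RH} gives $m\leq5$, a contradiction. For $A_4$ it gives $m=7$, with $a^2$ a double transposition. Then $a^2$ has index $8$ on the $21$ pairs, and $6\cdot8>40$ violates~\eqref{eq:RH}.

For $C_8$, note that a permutation with cycle lengths $e_i$ has
\[\sum_{i<i'}\gcd(e_i,e_{i'})+\sum_i\lfloor e_i/2\rfloor\leq\frac m2\cyc\sigma\]
cycles on pairs. Suppose that it has index $i$ on points and moves $u\leq2i$ of them. Applying this bound to its support, we see that its index on pairs is at least $(m-u)i+u(i-1)/2\geq i(m-1-i)$. Ordinary branch cycles have $i\leq(m-1)/4$. Let $s\geq8$ be their total index on points, so that the two polar elements have $s+2$ cycles on points in all. Then~\eqref{eq:RH} on pairs gives $\frac34(m-1)s\leq\frac m2(s+2)-2$. This is $s(m-3)\leq4(m-2)$, which is false for $m\geq5$.

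Thus $j=1$. The degree is odd for $D_4$ and $A_4$. For $C_8$, the elements $a,b$ have at least three cycles in all, so $d\geq8$ by Lemma~\ref{lem:local}(a). This gives (B).

\medskip\noindent\emph{Step 4: the other almost simple groups.}
We use Lemma~\ref{lem:exceptional}. Let $\Gamma=C_8$. Nontrivial elements have index at least $3d/14$. So $a^8$ and $b^8$ have index less than $2d-8\cdot3d/14=2d/7$, and hence have $\fpr>3/7$. By part (b) they are trivial. Lemma~\ref{lem:local}(a) now shows that $a$ and $b$ each consist of one fixed point and $8$-cycles. So $a^4$ has exactly one fixed point, contrary to part (d).

Let $\Gamma$ be $D_4$ or $A_4$. If $M=\PGaL_2(8)$ in the four-point case, then the branch cycles of $g$ lie in the socle: they are cubes for $A_4$, and $M$ would be generated by $2$-elements for $D_4$. So Lemma~\ref{lem:three} and part (d) show that no involution has exactly one fixed point. Hence $a^2\neq1$.

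For $D_4$ also $b^2\neq1$, and one of these two squares has $\fpr>1/2$, contrary to part (b). So $\Gamma=A_4$ and $\fpr a^2>1/3$, and part (c) applies. All nontrivial elements have index greater than $d/4$, so $g$ has exactly six branch points. By~\eqref{eq:ind} its branch cycles are involutions, and so they lift to transvections or reflections of the natural module. The product of these lifts is a scalar of determinant $1$, hence trivial. Scott's inequality~\cite{Sco} says that generators $\sigma_i$ with product $1$ of a nontrivial irreducible linear group of dimension $n$ satisfy $\sum\operatorname{rank}(\sigma_i-1)\geq2n$. So $n=3$, which gives (C).

\medskip\noindent\emph{Step 5: if $K$ is not abelian, then $M$ is primitive.}
Suppose not. Passing to a left factor, we may assume that $h=h_1\circ h_2$ with both factors indecomposable. Let $X_1$ be the set of blocks, of size $m$. Let $Z$ be a block, and let $y$ be the corresponding point of $X_1$. By the primitive case, $K=T\times K'$, where $T\trianglelefteq M$ acts on $X_1$ as in (B) or (C) and $K'$ acts trivially on $X_1$. Each of $T_y$ and $K'$ is normal in $M_y$, and so is trivial or transitive on $Z$.

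Suppose that $K'$ is transitive on $Z$. By the primitive case, $\Mon(h_2)$ is almost simple with socle isomorphic to $T$, and $|Z|=m$. The group $T_y$ centralizes $K'$, so it is trivial on $Z$. Thus $X=X_1\times X_2$ with $X_2=X/T$ of size $m$. The action on $X_2$ is not solvable, so at least four ordinary branch cycles are nontrivial on it. By Lemma~\ref{lem:product}(a), some branch cycle has index at least $m/2$ on $X_1$. It must be polar, so $\Gamma\neq A_4$. For $D_4$ the two polar cycles have equal index. Hence for both $D_4$ and $C_8$, all ordinary branch cycles have index less than $m/4$ on $X_1$. This contradicts Lemma~\ref{lem:product}(b).

So $K'=1$, and $T_y$ is transitive on $Z$. There are three possibilities.

If $T=A_m$ with $m\geq6$, the primitive case gives $|Z|=m-1$. So $d$ is even and $\Gamma=C_8$. At least eight branch cycles are nontrivial on $X_1$ and fix more than $m/2$ of its points. If such a $\sigma$ fixes $y$, then it does not centralize $T_y$, and so it is nontrivial on $Z$. The lift of $h_2$ thus has more than $4m$ branch points, although its degree is $m-1$.

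If $T=A_5$, then $h_2$ satisfies (A), so $|Z|=3$. Then $X$ is the set of nonzero vectors in $\FF_4^2$, and $M$ lies in the normalizer $\Gamma\mathrm L_2(4)$ of $T$. Nontrivial elements of this group fix at most $3$ of the $15$ points, contrary to Lemma~\ref{lem:three}.

If $T=\PSL_3(q)$, then $T_y\cong\mathrm{AGL}_2(q)$ is solvable, and again $h_2$ satisfies (A). The largest metabelian quotient of $T_y$ is $S_3$, so $|Z|=3$ and $T_y$ induces $S_3$ on $Z$. The kernel of $M$ on $X_1$ centralizes $T$ and is therefore trivial, so $M=T$. Some involution of $T_y$ is nontrivial on $Z$, and all involutions of $T$ are conjugate. So each of the six branch cycles gives a branch point of the lift of $h_2$. But a cubic map has at most four.
\end{proof}

\section{Induced Pullbacks}\label{sec:induced}

To show that $L\not\subseteq\Omega_h$, we need an automorphism that fixes every root of $h(z)=t$ and is nontrivial on $L$. We find one inside a subgroup that is built along a chief series. Keep $k=\CC$ and $\Gamma\in\{C_8,D_4,A_4\}$. For a finite $2$-group $P$, put $P^*=P^4[P,P]$ if $\Gamma\neq A_4$, and $P^*=P$ if $\Gamma=A_4$. In each case $P^*\neq1$ when $P$ is a Sylow $2$-subgroup of $\Gamma$.

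\begin{proposition}\label{prop:lift}
Let $h$ be a $\Gamma$-map of any degree. Let $W$ be the group of a finite Galois extension of $\CC(t)$ containing $L$ and $\Omega_h$, and let $\chi:W\to\Gamma$ be restriction. There are subgroups $Q\trianglelefteq S\leq W$, with $|Q|$ odd and $\chi(S)=\Gamma$, such that:
\begin{enumerate}[(1)]
\item $S/Q$ is a $2$-group if $\Gamma\neq A_4$, and $S$ has no subgroup of index two if $\Gamma=A_4$;
\item $S$ and $Q$ have the same orbits on $X$;
\item $P^*$ acts trivially on $X$ for every Sylow $2$-subgroup $P$ of $S$.
\end{enumerate}
In particular, $L\not\subseteq\Omega_h$.
\end{proposition}
\begin{proof}
The last claim follows from (3), since $\chi(P^*)=\chi(P)^*\neq1$.

We use induction on $|W|$. If $\ker\chi=1$, then $X$ is a point, and we take $S=W$ and $Q=1$. Otherwise let $K\leq\ker\chi$ be a minimal normal subgroup of $W$. The set $X/K$ belongs to a left factor of $h$. Induction gives subgroups $\bar Q\trianglelefteq\bar S\leq W/K$ for this set.

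Suppose that $K$ is trivial on $X$. Take $S$ minimal with image $\bar S$. Then $S\cap K$ lies in the Frattini subgroup $\Phi(S)$, so it is nilpotent. Its Sylow $2$-subgroup $D$ is a normal Sylow subgroup of the preimage of $\bar Q$ in $S$. Let $Q$ be a complement to $D$ in that preimage. By Schur--Zassenhaus and the Frattini argument, $S=DN_S(Q)$, so $Q\trianglelefteq S$. Properties (1)--(3) are inherited from $\bar S$, because any subgroup of index two contains $\Phi(S)$.

Suppose now that $K$ is nontrivial on $X$. For $y\in X/K$, let $X_y$ be the corresponding orbit. The action of $W_y$ on $X_y$ is the monodromy of a right factor of $h$, and Proposition~\ref{prop:blocks} applies to it and to the image of $K$. We claim that there is a subgroup $S$ with image $\bar S$, with $|S\cap K|$ odd, and with the following property for every $y$.
\begin{quote}
$(*)$ The groups $S_y$ and $S\cap K$ have the same orbits on $X_y$, and the quotient of their images on $X_y$ is abelian of exponent dividing $12$.
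\end{quote}

In case (A), take the full preimage of $\bar S$. In the other cases $K=T^s$, and we first choose $E\leq\Aut T$ with $ET=\Aut T$. In case (B) we have $\Aut T=S_m$, and $E$ is the symmetric group on three of the letters. In case (C), $E$ is generated by the inverse transpose. Let $S$ consist of the elements in the preimage of $\bar S$ that act on $K$ through $E\wr S_s$. Since $(E\wr S_s)K=\Aut K$, the image of $S$ is $\bar S$. Also $S\cap K=(E\cap T)^s$ has odd order.

Exactly one factor of $K$ is nontrivial on $X_y$, and the action of $W_y$ on $X_y$ is determined by conjugation on that factor. In case (B), $S_y$ therefore moves only three points of $X_y$, and $S\cap K$ permutes them cyclically. In case (C), $S_y$ induces automorphisms that are inner and lie in $E$, so it is trivial on $X_y$. This proves $(*)$.

Let $Q$ be the preimage of $\bar Q$ in $S$. It has odd order and $S/Q\cong\bar S/\bar Q$, so (1) holds. By induction $S=QS_y$ for every $y$, and together with $(*)$ this gives (2). Also by induction, $P^*\leq S_y$ for every $y$. It remains to see that $P^*$ is trivial on $X_y$.

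If $\Gamma=A_4$, then $S_y/Q_y\cong S/Q$ shows that $S_y$ has no subgroup of index two. By $(*)$ its image on $X_y$ has odd order, so $P^*$ is trivial there.

Otherwise, $S_y$ contains a Sylow $2$-subgroup $P_1$ of $S$, and $P_1^*$ is trivial on $X_y$ by $(*)$. Both $QP^*$ and $QP_1^*$ equal the preimage of $(S/Q)^*$. Hence $P^*\leq S_y\cap QP_1^*=Q_yP_1^*$. By Sylow's theorem $P^*$ is conjugate to $P_1^*$ in $S_y$, so it too is trivial on $X_y$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $k$ be any algebraically closed field, and let $h$ be a tame $\Gamma$-map relative to $L$, for any finite group $\Gamma$. If $L\subseteq\Omega_h$, then $|\Gamma|\in\{1,2,3,4,6\}$.
\end{theorem}
\begin{proof}
The hypotheses depend only on $M$, $M_0$ and the branch cycles of $h$, so we may assume that $k=\CC$. Then $\Gamma$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The hypotheses pass to any subgroup $\Gamma'$ of $\Gamma$: replace $\CC(t)$ and $\CC(x)$ by the rational fields $L^{\Gamma'}$ and $L^{\Gamma'}(x)$.

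If the conclusion fails, we may therefore assume that $\Gamma$ is one of the groups in Proposition~\ref{prop:odd} or Proposition~\ref{prop:lift}. In the first case $C_\ell$ is a composition factor of the quotient $\Gamma$ of $M$, which is impossible. In the second case $L\not\subseteq\Omega_h$.
\end{proof}

\section{Main Results}

We return to the pfIMG $G$ of a tame rational map $f$ over $k$.

\begin{theorem}\label{thm:main}
The group $G$ has a smallest open self-similar subgroup $G^\circ$. It is normal, and $G/G^\circ$ is one of $1$, $C_2$, $C_3$, $C_4$, $C_2\times C_2$, $C_6$, $S_3$. Each of these groups occurs for some $f$ over $\CC$.
\end{theorem}
\begin{proof}
Let $H$ be open and self-similar. Take $N$, $L$ and $x_n$ as in Lemma~\ref{lem:pullback}, and choose $n$ with $L\subseteq\Omega_{f^n}$. If $L$ has genus zero, then Theorem~\ref{thm:finite}, applied to $f^n$, gives $[G:N]\in\{1,2,3,4,6\}$.

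If $L$ has genus one, then $L(x_n)/L$ is Galois, with a group $V$ of translations. So $\Omega_{f^n}=L(x_n)$ is the function field of an elliptic curve $\mathcal E$. Being abelian and transitive, $V$ is its own centralizer in $\Mon(f^n)$, and so it contains every translation in that group. Thus $G/N$ embeds in $\Aut(\mathcal E,0)$. Every automorphism other than a translation has a fixed point, so tameness makes $|G/N|$ prime to the characteristic. Hence $G/N$ is cyclic of order $1$, $2$, $3$, $4$ or $6$.

Open self-similar subgroups are closed under finite intersection, and we have bounded their index. So there is a smallest one, and it equals its normal core.

For the examples, the map $z^5$ has $G=\ZZ_5$, and so $G^\circ=G$. For $e\in\{2,3,4,6\}$, take an elliptic curve with an automorphism group $C_e$, and let $f$ be the Latt\`es map induced by multiplication by $5$. Then $G=\ZZ_5^2\rtimes C_e$, and $\ZZ_5^2$ is self-similar. It equals $G^\circ$, since $[G:G^\circ]$ is prime to $5$. For the last two groups it suffices to give a normal self-similar subgroup with that quotient, since no proper multiple of $4$ or $6$ is an allowed index.

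For $C_2\times C_2$, let
\[f(z)=\frac1{z(4z-3)^2},\qquad L=\CC(\sqrt t,\sqrt{t-1}).\]
We have $z(4z-3)^2-1=(z-1)(4z-1)^2$. So if $f(x)=t$, then $t\equiv x$ and $t-1\equiv x(x-1)$ modulo squares in $\CC(x)$. Hence $L(x)=\CC(\sqrt x,\sqrt{x-1})$. The branch cycles at $1$ and $\infty$ are transpositions and the one at $0$ is a $3$-cycle, so the discriminant gives $\sqrt{t-1}\in\Omega_f$. Likewise $\sqrt{x-1}\in\Omega_{f^2}$. Therefore $L\subseteq\Omega_{f^2}$, and $\Gal(\Omega/L)$ is self-similar.

For $S_3$, let $h(z)=4z^3-3z^4$, so that $h-1=-(z-1)^2(3z^2+2z+1)$. Then $\Mon(h)=S_4$, with inertia of orders $3,2,4$ at $0,1,\infty$. The fixed field $L$ of the normal Klein four-group is the unique $S_3$-extension of $\CC(t)$ branched only at $0,1,\infty$ with indices $3,2,2$. For a root $w$ of $h(z)=t$, the extension $L(w)/\CC(w)$ has group $S_3$. It is branched at $4/3$ with index $3$, and at the two roots of $3z^2+2z+1$ with index $2$. Let $\mu$ be a M\"obius map sending $0,1,\infty$ to these three points, and put $f=h\circ\mu$. Then $L\subseteq\Omega_f$, and by uniqueness $t\mapsto x$ extends to an isomorphism $L\to L(x)$.
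\end{proof}

\begin{corollary}\label{cor:main}
Let $f$ be any tame rational map of degree at least two.
\begin{enumerate}[(1)]
\item If $\mathcal P$ is a self-similar property and $G$ has an open $\mathcal P$-subgroup, then it has one that contains $G^\circ$, and hence one of index at most $6$.
\item Let $\mathcal C$ be a class of finite groups that contains $C_2$ and $C_3$ and is closed under subgroups, quotients and extensions. If $G$ is virtually pro-$\mathcal C$, then it is pro-$\mathcal C$. In particular, if $G$ is virtually prosolvable, then it is prosolvable.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take the self-similar closure. For (2), let $N$ be the largest open normal pro-$\mathcal C$ subgroup. Each $\pi_v(N_v)$ is normal and pro-$\mathcal C$, so $N$ is self-similar. Thus $G/N$ has order at most $6$ and prime to $5$, and it lies in $\mathcal C$.
\end{proof}

\begin{remark}\label{rem:examples}
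In the cubic example above the lift has monodromy $C_3$, and in the quartic example it has monodromy $C_2\times C_2$. So $G^\circ$ is pro-$3$ in the first and pro-$2$ in the second, while $G$ is not pronilpotent in either. Thus neither $C_2$ nor $C_3$ can be dropped from (2). The quartic example attains the bound in (1) for the property ``open, normal and pro-$2$''. Both maps have post-critical set $\{0,1,\infty\}$. Their orbifolds have signatures $(2,\infty,\infty)$ and $(3,4,4)$, so they are neither Chebyshev nor Latt\`es.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Pronilpotence}

By Remark~\ref{rem:examples}, pronilpotence does not always pass from an open subgroup to $G$. We now find all the maps concerned. Put $d=\deg f$. Call a rational function a \emph{$p$-tower} if it is a composition of M\"obius maps and copies of $z^p$, where $p$ is a prime different from the characteristic. These are exactly the tame maps whose monodromy is a $p$-group. So $G$ is pro-$p$ exactly when $f$ is a $p$-tower.

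\begin{proposition}\label{prop:nilp}
The group $G$ is pronilpotent if and only if $f$ is a $p$-tower or is conjugate to $z^{\pm d}$.
\end{proposition}
\begin{proof}
Sufficiency is clear. Suppose that $G$ is pronilpotent and is not pro-$p$ for any $p$, so that $d$ is not a prime power. The Sylow decomposition splits the roots of $f^n$ as $X_1\times X_2$, with both factors nontrivial and acted on by groups of coprime orders. Hence $\cyc\sigma=\cyc_1\sigma\cdot\cyc_2\sigma$. Riemann--Hurwitz for the projection to $X_1$ gives
\[\sum_\sigma\cyc_1\sigma\cdot\ind_2\sigma=2|X_2|-2=\sum_\sigma\ind_2\sigma .\]
So a branch cycle that is nontrivial on $X_2$ is transitive on $X_1$, and symmetrically. Every branch point of $f^n$ is therefore totally ramified, and $f^n$ has exactly two critical points. Taking $n=1,2$ shows that the critical set of $f$ is its own preimage, so $f$ is conjugate to $z^{\pm d}$.
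\end{proof}

Together with \cite[Corollary 31]{Ada}, this replaces the hypothesis on the critical portrait in \cite[Corollary 34]{Ada} by the exclusion of power maps.

\begin{theorem}\label{thm:nilp}
The group $G$ is virtually pronilpotent if and only if $f\circ\pi=\pi\circ g$ for a Galois cover $\pi:Y\to\PP^1$ and a map $g:Y\to Y$ of one of the following kinds.
\begin{enumerate}[(1)]
\item $Y$ has genus one.
\item $Y=\PP^1$ and $g=z^{\pm d}$.
\item $Y=\PP^1$ and $g$ is a $p$-tower. The group of $\pi$ is $1$, $C_2$ or $C_2\times C_2$ if $p$ is odd, and is $1$, $C_3$ or $S_3$ if $p=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\pi$ and $g$, the field $\Omega$ lies in the compositum of the $g$-preimage fields of the points of $\pi^{-1}(t)$. Each of these is pronilpotent over $k(Y)$, so $G$ is virtually pronilpotent.

Conversely, by Fitting's theorem there is a largest open normal pronilpotent subgroup $N$. It is self-similar, as in the proof of Corollary~\ref{cor:main}. Take $L$, $Y$ and $g$ from Lemma~\ref{lem:pullback}, and put $\Gamma=G/N$. By Proposition~\ref{prop:nilp}, either (1) or (2) holds, or $g$ is a $p$-tower. In the last case $N$ is pro-$p$, so $\Gamma$ has no nontrivial normal $p$-subgroup. For $p=2$, Theorem~\ref{thm:main} leaves $1$, $C_3$ and $S_3$.

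Let $p$ be odd, and choose $n$ with $L\subseteq\Omega_{f^n}$. Consider an indecomposable factor of the $\Gamma$-map $f^n$, with groups $M_0\trianglelefteq M$. A nontrivial normal $p$-subgroup of a primitive group is regular and elementary abelian. So the lift of this factor is Galois, and $M_0\rtimes\Gamma$ is a tame finite subgroup of $\PGL_2(k)$. This forces $M_0=C_p$ and $M\leq D_p$. If $\Gamma=C_4$, then $M_0\rtimes\Gamma$ must be cyclic, so $M=C_p$. Since $\Gamma$ is a quotient of $\Mon(f^n)$, its order divides a power of $2p$, and $\Gamma\neq C_4$. As it has no nontrivial normal $p$-subgroup, it is $1$, $C_2$ or $C_2\times C_2$.
\end{proof}

\subsection{Open Frattini Subgroups}

\begin{lemma}\label{lem:generators}
The monodromy group of a $p$-tower with $s$ branch points needs at least $s/2$ generators.
\end{lemma}
\begin{proof}
We may assume that $k=\CC$, and we use induction on the degree. Write the map as $h=A\circ B$, where $B$ is cyclic of degree $p$ with critical values $u,v$, which we may take to be finite. The only branch points of $h$ that need not be branch points of $A$ are $A(u)$ and $A(v)$. So it suffices to prove the following: if $A(u)$ is not a branch point of $A$, then some character $\Mon(h)\to C_p$ is ramified at $A(u)$. Such a character does not factor through $\Mon(A)$.

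Suppose that $A(u)\neq A(v)$. The product of $(y-u)/(y-v)$ over the roots of $A(y)=t$ is a $p$th power in $\Omega_h$. As a function of $t$ it has divisor $[A(u)]-[A(v)]$, and this gives the character.

Suppose that $A(u)=A(v)$. The component of the curve $A(y)=A(y')$ through $(u,v)$ meets the diagonal of $\PP^1\times\PP^1$, because the diagonal is ample. If it does so at $(w,w)$, then $w$ is a critical point of $A$. Move $(u,v)$ along this component, avoiding the points over the branch locus of $A$. This deforms $h$ without changing its monodromy group or the classes of its inertia groups. So we may assume that $u$ and $v$ both lie in the component $D'\ni w$ of $A^{-1}(D)$, where $D$ is a small disc about $A(w)$.

The cover $B$ is trivial outside the disc $D'$, so $h^{-1}(\PP^1\setminus D)$ is disconnected. The branch cycles outside $D$ therefore generate a proper subgroup of the $p$-group $\Mon(h)$, and some nontrivial character to $C_p$ kills them. This character is unramified outside $\{A(u),A(w)\}$, so it is ramified at both points.
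\end{proof}

\begin{theorem}\label{thm:frattini}
The Frattini subgroup $\Phi(G)$ is open if and only if $f$ is post-critically finite and is one of the maps in Theorem~\ref{thm:nilp}.
\end{theorem}
\begin{proof}
If $\Phi(G)$ is open, then $G$ is finitely generated and virtually pronilpotent. Take $N$, $L$ and $g$ as in the proof of Theorem~\ref{thm:nilp}, so that $N$ is finitely generated. The number of branch points of $g^n$ is bounded. This is clear in cases (1) and (2), and it follows from Lemma~\ref{lem:generators} in case (3). So $\Omega/L$ is ramified at finitely many places, and $f$ is post-critically finite.

Conversely, if $f$ is post-critically finite, then $G$ is finitely generated. An open normal pronilpotent subgroup $N$ is then finitely generated, and its order involves only primes up to $d$. So $\Phi(N)$ is open, and $\Phi(N)\leq\Phi(G)$.
\end{proof}

\begin{thebibliography}{BGJT}
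\bibitem[Ada]{Ada} O. Adams, \emph{Semiconjugacy and self-similar subgroups of pfIMGs}, arXiv:2508.12122.
\bibitem[BGJT]{BGJT} R. L. Benedetto, D. Ghioca, J. Juul and T. J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, Math. Ann. (2025).
\bibitem[BG]{BG} T. C. Burness and R. M. Guralnick, \emph{Fixed point ratios for finite primitive groups and applications}, Adv. Math. 411 (2022); arXiv:2112.03967.
\bibitem[DM]{DM} P. Doyle and C. McMullen, \emph{Solving the quintic by iteration}, Acta Math. 163 (1989).
\bibitem[FR]{FR} J. Fari\~na-Asategui and S. Radi, \emph{Fixed-point proportion of geometric iterated Galois groups}, arXiv:2601.16173.
\bibitem[GS]{GS} R. M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007).
\bibitem[GT]{GT} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra 131 (1990).
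\bibitem[LS]{LS} M. W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. 63 (1991).
\bibitem[NZ]{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.
\bibitem[Pak]{Pak} F. Pakovich, \emph{On generalized Latt\`es maps}, arXiv:1612.01315.
\bibitem[Rad]{Rad} S. Radi, \emph{The inverse Galois problem of iterated Galois groups and their fixed-point proportion}, arXiv:2608.14524.
\bibitem[Sco]{Sco} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977).
\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[Tho]{Tho} J. G. Thompson, \emph{Finite groups with fixed-point-free automorphisms of prime order}, Proc. Nat. Acad. Sci. USA 45 (1959).
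\end{thebibliography}

\end{document}
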